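\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbf X}
\newcommand{\tn}{\tilde n}
\newcommand{\tq}{\tilde q}
\newcommand{\cD}{\mathcal D}

\begin{document}
\title{\Large A short proof of the nonlinear stability of composite waves
for a parabolic-hyperbolic chemotaxis system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
\textbf{Abstract:}
Liu and Li recently proved that, for a parabolic-hyperbolic chemotaxis system,
the superposition of a weak rarefaction wave and a weak traveling wave is
asymptotically stable, up to a shift, under small $H^1$ perturbations. We give
a short, self-contained proof of their theorem. One weight, an affine function
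of the second component of the composite profile, serves both waves. The shift
is driven by the value of the density perturbation at the center of the
traveling wave. With these choices, coercivity follows from two pointwise
quadratic inequalities, the Cauchy--Schwarz inequality and the bound
$\ln 2<0.7$.

\textbf{AMS(2020) Subject Classification}: 35B35, 35L65, 35Q92, 92C17
\end{quote}

\section{Introduction}
We consider the system
\begin{equation}\label{sys}
\begin{cases}
n_t-(nq)_x=n_{xx},\\
q_t-n_x=0,
\end{cases}
\qquad x\in\R,\ t>0,
\end{equation}
with initial data $(n_0,q_0)$ tending to $(n_\pm,q_\pm)$ as $x\to\pm\infty$,
where $n_\pm>0$. It comes from the angiogenesis model \cite{LSN}
\[
n_t=n_{xx}-\big(n(\ln c)_x\big)_x,\qquad c_t=-nc+\beta c
\]
for a cell density $n$ and a chemical concentration $c$, through the
substitution $q=-(\ln c)_x$ of \cite{LS}.

Traveling waves of \eqref{sys} were found by Wang and Hillen \cite{WH}, and Li
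and Wang \cite{LW} proved their stability under perturbations of zero mass.
Choi, Kang, Kwon and Vasseur \cite{CKKV} showed that a weighted relative entropy
around a weak traveling wave decreases in time if the wave is suitably shifted.
This method, called $a$-contraction with shifts, allowed Kang, Vasseur and Wang
\cite{KVW} to treat a viscous shock together with a rarefaction wave for the
barotropic Navier--Stokes equations. For \eqref{sys}, Liu and Li proved the
stability of rarefaction waves in \cite{LLrare} and that of composite waves in
\cite{LL}. Our purpose is to simplify the proof of the latter result.

The inviscid system
\begin{equation}\label{inv}
n_t-(nq)_x=0,\qquad q_t-n_x=0
\end{equation}
has, for $n>0$, the characteristic speeds
\[
\lambda_1(n,q)=\frac{-q-\sqrt{q^2+4n}}2<0<
\lambda_2(n,q)=\frac{-q+\sqrt{q^2+4n}}2,
\]
which are the roots of $\lambda^2+q\lambda=n$. The rarefaction curve
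$R_1(n_-,q_-)$ consists of the right states joined to $(n_-,q_-)$ by a
1-rarefaction wave of \eqref{inv}. The backward shock curve $S_2(n_+,q_+)$
consists of the states $(n_m,q_m)$ such that, for some speed $\sigma$,
\begin{equation}\label{RH}
\begin{gathered}
\sigma(n_m-n_+)=n_+q_+-n_mq_m,\qquad \sigma(q_+-q_m)=n_m-n_+,\\
\lambda_2(n_+,q_+)<\sigma<\lambda_2(n_m,q_m).
\end{gathered}
\end{equation}
Fix a smooth pair $(\underline n,\underline q)$ equal to $(n_\pm,q_\pm)$ for
$\pm x\ge1$. As in \cite{LL}, solutions on $[0,T]$ are taken in the class
\begin{equation}\label{class}
n-\underline n\in Z_T:=C([0,T];H^1)\cap L^2(0,T;H^2),\qquad
q-\underline q\in C([0,T];H^1),
\end{equation}
and a global solution is one that satisfies \eqref{class} for every $T$.

\begin{theorem}[Liu--Li \cite{LL}]\label{main}
For every $n_+>0$ and $q_+\in\R$ there are $\delta_0,\delta_1>0$ with the
following property. Suppose that
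\[
(n_m,q_m)\in S_2(n_+,q_+)\cap R_1(n_-,q_-),\qquad
|n_+-n_m|+|n_m-n_-|\le\delta_0 .
\]
Denote by $(n^r,q^r)(x/t)$ the 1-rarefaction wave from $(n_-,q_-)$ to
$(n_m,q_m)$, and by $(n^S,q^S)(x-\sigma t)$ the traveling wave of \eqref{sys}
from $(n_m,q_m)$ to $(n_+,q_+)$. If
\begin{equation}\label{data}
\sum_\pm\|(n_0-n_\pm,q_0-q_\pm)\|_{L^2(\R_\pm)}
+\|(n_{0x},q_{0x})\|_{L^2(\R)}\le\delta_1,
\end{equation}
where $\R_\pm=\{\pm x>0\}$, then \eqref{sys} has a unique global solution with
data $(n_0,q_0)$. Furthermore, there is a shift $\X\in C^1([0,\infty))$ such
that
\[
W(x,t):=(n,q)(x,t)-\big[(n^r,q^r)(x/t)+(n^S,q^S)(x-\sigma t-\X(t))-(n_m,q_m)\big]
\]
satisfies
\begin{gather}
W\in C((0,\infty);H^1(\R)),\qquad
n_{xx}-(n^S)''(x-\sigma t-\X(t))\in L^2(0,\infty;L^2(\R)),\label{space}\\
\lim_{t\to\infty}\sup_{x\in\R}|W(x,t)|=0,\qquad
\lim_{t\to\infty}\dot\X(t)=\lim_{t\to\infty}\frac{\X(t)}t=0.\label{limit}
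\end{gather}
\end{theorem}

Like \cite{LL}, we use the relative entropy of Dafermos and DiPerna
\cite{Da,Di} with a weight and a shift. The argument is shortened at four points.

The first is the weight. In \cite{LL} the amplitude of the shock weight is the
square root of the shock strength, and the entropy is expanded to third order.
A second weight handles the rarefaction wave, and its remainders are controlled
by wave separation and Gronwall's inequality. We use the single weight
$1+K(\tq-q_+)$, where $(\tn,\tq)$ is the composite profile and $K$ is explicit.
Since $\tq$ decreases across the rarefaction wave and increases across the
shock, one computation produces a dissipative square for each wave. All
coefficients can then be frozen at $(n_+,q_+)$, and every resulting error is a
small multiple of the dissipation.

The second is the shift. In \cite{KVW,LL} its velocity is a weighted integral of
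the perturbation. This controls an average, and the deviation from the average
is estimated by a change of variable and the sharp Poincar\'e inequality of
\cite{KV21}. We take $\dot\X$ proportional to $n-\tn$ at the center of the
shock. The shift term then completes a square pointwise, and what is left is
bounded by the Cauchy--Schwarz inequality.

The third is the rarefaction profile. In place of the usual approximation by
Burgers' equation \cite{MN}, we mollify the exact fan. The result is constant for
$x\ge0$, so the interaction of the waves involves only one tail of the shock. It
enters the proof once, in a bound for the residual of the composite profile.

The fourth is the derivative estimate. In the original coordinates, it follows
from the heat equation for $n$ and the cancellation of $n_{xx}$ in $(q_x-n)_t$,
with no weight. This cancellation is the analogue of Kanel's device \cite{Ka} for
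viscous gases.

Besides \cite{LL}, the closest works are those of Meng \cite{Me} and of Kwon,
Meng and Vasseur \cite{KMV}. They treat general systems with positive definite
viscosity, which excludes \eqref{sys}. Weights of amplitude proportional to the
wave strength, placed on both the shock and the rarefaction wave, already appear
in \cite{Me}, and ours is an explicit weight of that kind. The control of
transversal fields by a weight goes back to Goodman \cite{Go}. Both \cite{Me} and
\cite{KMV} use an integral shift and the sharp Poincar\'e inequality, which we
avoid. For scalar equations, shifts driven by a point value of the solution were
used by Leger \cite{Le} and by Choi and Vasseur \cite{CV}, and an elementary
weighted Poincar\'e inequality by Kang and Vasseur \cite{KV17}. These references
are given for credit; none of their results is used below.

Section~\ref{S2} constructs the profiles and the shift. Section~\ref{S3}
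contains the energy estimates and the proof of Theorem~\ref{main}.

\section{Preliminaries}\label{S2}
We write $\|\cdot\|$ for the $L^2(\R)$ norm; integrals without limits are over
$\R$. The positive constants $c$, $C$, and those implicit in $O(\cdot)$, depend
only on $(n_+,q_+)$. Put $\mu_k:=\lambda_k(n_+,q_+)$ and $\gamma:=\mu_2-\mu_1$,
so that
\begin{equation}\label{mu}
\mu_1<0<\mu_2,\qquad \mu_k^2+q_+\mu_k=n_+,\qquad \mu_1\mu_2=-n_+.
\end{equation}
The total strength $\delta:=|n_+-n_m|+|n_m-n_-|$ is always assumed small.
Eliminating $q_m$ from \eqref{RH} gives $\sigma^2+q_+\sigma=n_m$. Since
$\sigma>\mu_2$, it follows that
\begin{equation}\label{sigma}
\delta_S:=n_m-n_+>0,\qquad \sigma=\mu_2+O(\delta),\qquad q_m=q_++O(\delta).
\end{equation}
All source terms will be bounded by $\omega(t):=\min\{\delta,1/t\}$, for which
\begin{equation}\label{omega}
\int_0^\infty\omega^{4/3}\,dt=4\delta^{1/3},\qquad
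\int_0^\infty\omega^2\,dt=2\delta .
\end{equation}

\subsection{Relative quantities}
For two states $(n,q)$ and $(\tn,\tq)$ with $n,\tn>0$, set
\[
u:=n-\tn,\quad v:=q-\tq,\quad w:=\frac u{\tn},\quad L:=\ln\frac n{\tn},\quad
\Pi:=nL-u,\quad \eta:=\Pi+\frac{v^2}2 .
\]
Here $\eta$ is the relative entropy. As $\Pi=\tn[(1+w)\ln(1+w)-w]$, Taylor's
formula shows that if $n,\tn=n_++O(\varepsilon)$ with $\varepsilon$ small, then
\begin{equation}\label{taylor}
w=\frac u{n_+}+O(\varepsilon|u|),\qquad L=O(|u|),\qquad
\Pi=\frac{u^2}{2n_+}+O(\varepsilon u^2).
\end{equation}

\subsection{Rarefaction wave}
The function $(n^r,q^r)(s)$ is continuous, and it is constant on each side of the
interval $[s_-,s_m]:=[\lambda_1(n_-,q_-),\lambda_1(n_m,q_m)]\subset(-\infty,0)$.
Inside this interval,
\begin{equation}\label{fan}
\lambda_1(n^r,q^r)=s,\qquad -s(n^r)'=(n^rq^r)',\qquad -s(q^r)'=(n^r)'.
\end{equation}
Differentiating $s^2+sq^r=n^r$ there, we find
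\[
2(n^r)'=2s+q^r=-\sqrt{(q^r)^2+4n^r}.
\]
Thus $n^r$ decreases, $n^r\ge n_m>n_+$, and $(n^r)'\le-\sqrt{n_+}$. It follows
that $s_m-s_-\le C\delta$, and that $s=\mu_1+O(\delta)$ and
$|(q^r)'|\le C|(n^r)'|$ on $(s_-,s_m)$. Hence $(n^r,q^r)=(n_+,q_+)+O(\delta)$.
The same formula now shows that $(n^r,q^r)$ has Lipschitz constant at most $C$,
and that $(n^r)'$, including its two jumps, has total variation at most $C$ on
$\R$.

Fix once and for all a smooth nondecreasing function $\Theta$ with $\Theta=0$ on
$(-\infty,-1]$ and $\Theta=1$ on $[0,\infty)$. Let $\theta:=\Theta'$ and define
\begin{equation}\label{moll}
(n^R,q^R)(x,t):=(n_-,q_-)+\int\Theta(x-st)\,(n^r,q^r)'(s)\,ds .
\end{equation}
This profile is smooth on $\R\times[0,\infty)$ and is $(n_+,q_+)+O(\delta)$. It
equals $(n_-,q_-)$ for $x\le s_-t-1$, and $(n_m,q_m)$ for $x\ge0$.

\begin{lemma}\label{rare}
Let $\rho_1:=-n^R_x$ and $F_R:=n^R_t-(n^Rq^R)_x-n^R_{xx}$. For $t>0$ and
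$1\le p\le\infty$ the following hold.
\begin{enumerate}
\item[(1)] $\rho_1\ge0$, \ $\|\rho_1\|_{L^p}\le C\delta$, \ $q^R_t=n^R_x$, \ and
$q^R_x=(\mu_1^{-1}+O(\delta))\rho_1$.
\item[(2)] $|(n^R,q^R)(x,t)-(n^r,q^r)(y/t)|\le C\omega(t)$ whenever
$x\le y\le x+1$.
\item[(3)] $\|n^R_{xx}\|_{L^p}+\|F_R\|_{L^p}\le C\omega(t)$.
\item[(4)] $(n^R,q^R)(x,t)-(n^r,q^r)(x/t)\in C((0,\infty);H^1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), differentiate \eqref{moll} and use $(n^r)'\le0$,
$\int|(n^r)'|\le\delta$ and $(q^r)'=-(n^r)'/s$.

An integration by parts gives
$(n^R,q^R)(x,t)=\int\theta(x-y)(n^r,q^r)(y/t)\,dy$. This is an average over
$y\in[x,x+1]$, where $(n^r,q^r)(y/t)$ oscillates by at most
$C\min\{\delta,1/t\}$. This proves (2).

Next,
\[
n^R_{xx}=\int\theta'(x-st)(n^r)'(s)\,ds=\frac1t\int\theta(x-st)\,d(n^r)'(s).
\]
By Minkowski's inequality, the two expressions have $L^p$ norms at most $C\delta$
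and $C/t$ respectively. By \eqref{fan} we also have
\[
n^R_t-(n^Rq^R)_x=\int\theta(x-st)
\Big[\big(q^r(s)-q^R\big)(n^r)'(s)+\big(n^r(s)-n^R\big)(q^r)'(s)\Big]ds .
\]
The integrand vanishes unless $st\in[x,x+1]$, so by (2) the integral is
$O(\omega\rho_1)$. This proves (3).

The difference in (4) is jointly continuous and supported in $[s_-t-1,0]$. Its
$x$-derivative is $(n^R,q^R)_x-t^{-1}(n^r,q^r)'(x/t)$, which is continuous in
$t>0$ with values in $L^2$ because dilations act continuously on $L^2$.
\end{proof}

\subsection{Traveling wave}
Insert $(n^S,q^S)(\xi)$, $\xi=x-\sigma t$, into \eqref{sys} and integrate once.
Using \eqref{RH} and $\sigma^2+q_+\sigma=n_m$, we get
\begin{equation}\label{ode}
q^S=q_m+\frac{n_m-n^S}\sigma,\qquad
-(n^S)'=\frac{(n_m-n^S)(n^S-n_+)}\sigma .
\end{equation}
A translation of the profile only adds a constant to $\X$, so we may take
\begin{equation}\label{logistic}
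n^S(\xi)=n_++\frac{\delta_S}{1+e^{\delta_S\xi/\sigma}} .
\end{equation}
Then $-(n^S)'$ is even, positive and at most $C\delta_S^2$, and
$|(n^S)''|\le C|(n^S)'|$.

\subsection{Construction of the shift function $\X(t)$}
Given a solution $(n,q)$ on $[0,T]$, define $\X$ by
\begin{equation}\label{shift}
\dot\X(t)=\frac2\gamma\Big[(n-n^R)(\sigma t+\X(t),t)+\frac{\delta_S}2\Big],
\qquad \X(0)=0 .
\end{equation}
By \eqref{class}, the right-hand side is bounded and continuous in $(t,\X)$. It
is Lipschitz in $\X$ with constant $C\|(n-n^R)_x(t)\|_{L^\infty}\in L^2(0,T)$.
Hence \eqref{shift} has a unique solution $\X\in C^1([0,T])$.

\subsection{Composite wave}
From now on $n^S$ and $q^S$ are evaluated at $x-\sigma t-\X(t)$, unless another
argument is shown. Set
\[
\tn:=n^R+n^S-n_m,\qquad \tq:=q^R+q^S-q_m,\qquad
\rho_2:=-n^S_x,\qquad \rho:=\rho_1+\rho_2=-\tn_x .
\]
Lemma~\ref{rare} and \eqref{ode} give
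\begin{equation}\label{profile}
(\tn,\tq)=(n_+,q_+)+O(\delta),\qquad 0\le\rho_k\le C\delta,\qquad
\tq_x=\sum_{k=1}^2\big(\mu_k^{-1}+O(\delta)\big)\rho_k .
\end{equation}
We have $\tn\tq=n^Rq^R+n^Sq^S-n_mq_m+H$, where
\[
H:=(n^R-n_m)(q^S-q_m)+(n^S-n_m)(q^R-q_m).
\]
Therefore, with $F:=F_R-H_x$,
\begin{equation}\label{comp}
\tn_t=(\tn\tq+\tn_x)_x+\dot\X\rho_2+F,\qquad
\tq_t=\tn_x-\frac{\dot\X}\sigma\rho_2 .
\end{equation}
The perturbation $(u,v)=(n-\tn,q-\tq)$ thus solves
\begin{equation}\label{pert}
u_t-u_{xx}=(nq-\tn\tq)_x-\dot\X\rho_2-F,\qquad
v_t=u_x+\frac{\dot\X}\sigma\rho_2 .
\end{equation}
Finally, since $n^S(0)=n_m-\delta_S/2$, equation \eqref{shift} says that
\begin{equation}\label{uc}
\dot\X=\frac2\gamma\,u_c,\qquad u_c(t):=u(\sigma t+\X(t),t).
\end{equation}

\section{Proof of main results}\label{S3}
Theorem~\ref{main} will follow from the next two propositions.

\begin{proposition}[Local existence]\label{local}
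If $\|(n_0-\underline n,q_0-\underline q)\|_{H^1}\le M$, then \eqref{sys} has a
solution on $[0,T_0]$, where $T_0>0$ depends only on $M$ and
$(\underline n,\underline q)$. Solutions in the class \eqref{class} are unique.
\end{proposition}

\begin{proof}
For $T\le1$ and $\phi\in Z_T$, put $n=\underline n+\phi$ and
$q=q_0+\int_0^tn_x\,d\tau$. Let $\Gamma\phi$ solve the heat equation with initial
value $n_0-\underline n$ and source $(nq)_x+\underline n_{xx}$. The map
$\phi\mapsto q-\underline q$ is affine and bounded from $Z_T$ to $C([0,T];H^1)$,
uniformly in $T\le1$. As $H^1$ is an algebra, the source is a bounded and
Lipschitz function of $\phi$ on each ball of $Z_T$, with values in
$L^\infty(0,T;L^2)$. The energy estimate for the heat equation,
\[
\|\psi\|_{Z_T}\le C\|\psi(0)\|_{H^1}
+C\sqrt T\,\|\psi_t-\psi_{xx}\|_{L^\infty(0,T;L^2)},
\]
shows that $\Gamma$ is a contraction of any sufficiently large ball once $T$ is
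small. This gives existence, and uniqueness on successive short intervals.
\end{proof}

\begin{proposition}[\emph{A priori} estimate]\label{apriori}
There are $\varepsilon\in(0,1)$ and $C_0\ge1$, depending only on $(n_+,q_+)$, such
that every solution on $[0,T]$ with
\begin{equation}\label{boot}
\delta\le\varepsilon^2,\qquad \sup_{0\le t\le T}\|(u,v)(t)\|_{H^1}\le\varepsilon
\end{equation}
satisfies
\begin{equation}\label{est}
\sup_{0\le t\le T}\|(u,v)(t)\|_{H^1}^2
+\int_0^T\big(D+\|v_x\|^2+\|u_{xx}\|^2\big)dt
\le C_0\big(\|(u,v)(0)\|_{H^1}^2+\delta^{1/3}\big),
\end{equation}
where
\[
D(t):=\int\cD\,dx,\qquad \cD:=u_x^2+\rho(u^2+v^2)+\rho_2u_c^2 .
\]
\end{proposition}

In Sections~\ref{S31}--\ref{S33} we assume \eqref{boot} with $\varepsilon$ small;
the constants do not depend on $\varepsilon$ or $T$. From
$\|f\|_{L^\infty}^2\le\|f\|\|f_x\|$, \eqref{profile} and \eqref{uc} we get
\begin{equation}\label{small}
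(n,q)=(n_+,q_+)+O(\varepsilon),\qquad |\dot\X|\le C\varepsilon\le\frac\sigma2,
\qquad \rho|uu_x|\le\sqrt\rho\,\cD\le C\varepsilon\cD .
\end{equation}
By \eqref{class} and \eqref{pert}, we have $u\in Z_T$, $u_t\in L^2(0,T;L^2)$ and
$v\in H^1(0,T;H^1)$. This justifies the computations below for almost every $t$.

\subsection{Relative entropy estimate}\label{S31}
\begin{lemma}\label{identity}
We have $nL_x=u_x+\rho w$ and
\begin{equation}\label{RE}
\eta_t=\Phi_x-nL_x^2-\rho wv-\dot\X\rho_2\Big(w-\frac v\sigma\Big)-wF,
\qquad \Phi:=\Big(\tq-\frac\rho{\tn}\Big)\Pi+nL(v+L_x).
\end{equation}
\end{lemma}

\begin{proof}
First, $nL_x=n_x-(1+w)\tn_x=u_x+\rho w$. The fluxes $J:=nq+n_x$ and
$\tilde J:=\tn\tq+\tn_x$ satisfy $J=(1+w)\tilde J+n(v+L_x)$, and
$(1+w)L_x=w_x$. Hence
\[
LJ-w\tilde J=\Phi,\qquad L_xJ-w_x\tilde J=nL_x(v+L_x).
\]
By \eqref{sys} and \eqref{comp},
\[
\Pi_t=Ln_t-w\tn_t=\Phi_x-nL_x^2-(u_x+\rho w)v-w(\dot\X\rho_2+F).
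\]
Adding $vv_t=vu_x+\dot\X\rho_2v/\sigma$ gives \eqref{RE}.
\end{proof}

The following inequality replaces the sharp Poincar\'e inequality.

\begin{lemma}\label{hardy}
$\displaystyle\int\rho_2(u-u_c)^2\,dx\le\sigma\ln2\;\|u_x\|^2$.
\end{lemma}

\begin{proof}
Let $\xi=x-\sigma t-\X(t)$. For $\pm\xi>0$, the Cauchy--Schwarz inequality gives
$(u-u_c)^2\le|\xi|\int_{\{\pm\xi>0\}}u_x^2\,dx$. It remains to note that $\rho_2$
is even in $\xi$ and that, by \eqref{logistic},
\[
\int_0^\infty\xi\,|(n^S)'(\xi)|\,d\xi=\int_0^\infty(n^S(\xi)-n_+)\,d\xi
=\sigma\int_0^\infty\frac{dy}{1+e^y}=\sigma\ln2 .\qedhere
\]
\end{proof}

To leading order, the two waves will contribute the quadratic forms
\[
P_1:=2\gamma z_1^2+uv,\qquad
P_2:=2\gamma z_2^2+uv+\frac{2u_c}\gamma(u+\mu_1v),
\qquad\text{where } z_k:=v+\frac u{\mu_k}.
\]

\begin{lemma}[Leading order estimate]\label{leading}
$\displaystyle\int\big(u_x^2+\rho_1P_1+\rho_2P_2\big)dx\ge cD$.
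\end{lemma}

\begin{proof}
We substitute $v=z_k-u/\mu_k$ in $P_k$ and use
$|yz_k|\le y^2/(4|\mu_k|)+|\mu_k|z_k^2$ for real $y$. Since $-\gamma<\mu_1<0$,
\[
P_1=2\gamma z_1^2+uz_1+\frac{u^2}{|\mu_1|}
\ge\gamma z_1^2+\frac{3u^2}{4|\mu_1|}\ge c(u^2+v^2).
\]
For $P_2$ we have $u+\mu_1v=\gamma u/\mu_2+\mu_1z_2$ and
$2uu_c-u^2=u_c^2-(u-u_c)^2$. Since $|\mu_1+\mu_2|<\gamma$,
\begin{align*}
P_2&=2\gamma z_2^2+\frac{u_c^2-(u-u_c)^2}{\mu_2}
+z_2\Big(u-u_c+\frac{\mu_1+\mu_2}\gamma\,u_c\Big)\\
&\ge2|\mu_1|z_2^2+\frac{3u_c^2}{4\mu_2}-\frac{5(u-u_c)^2}{4\mu_2}.
\end{align*}
Because $4/3>5/4$, it follows that
\[
P_2+\frac4{3\mu_2}(u-u_c)^2\ge c\big(z_2^2+u_c^2+(u-u_c)^2\big)
\ge c\,(u^2+v^2+u_c^2).
\]
By \eqref{sigma} and $\ln2<\frac7{10}$, we have $\sigma\ln2\le\frac7{10}\mu_2$ for
small $\delta$. Lemma~\ref{hardy} then yields
\[
\frac4{3\mu_2}\int\rho_2(u-u_c)^2dx\le\frac{14}{15}\|u_x\|^2,
\]
and the claim follows.
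\end{proof}

\begin{lemma}[Wave interaction estimate]\label{source}
$\|F\|_{L^1}+\|F\|\le C\omega(t)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{rare}(3), only $H_x$ has to be estimated, and $H=0$ for $x\ge0$. For
$x\le0$, \eqref{small} gives $x-\sigma t-\X(t)\le-\sigma t/2$, so by
\eqref{logistic}
\[
0<n_m-n^S\le\delta_Se^{-\delta_St/2}\le\omega(t).
\]
Hence $\int_{-\infty}^0\rho_2\,dx\le\omega$. By \eqref{ode}, also
$\rho_2\le C\omega$ and $|H_x|\le C(\omega\rho_1+\rho_2)$ for $x\le0$. So $H_x$ is
$O(\omega)$ in $L^1$ and in $L^\infty$, and therefore in $L^2$.
\end{proof}

\subsection{$L^2$ estimate}
We choose the weight
\[
a:=1+\frac{4\gamma}{n_+}(\tq-q_+).
\]
Since $a=1+O(\varepsilon)$, \eqref{taylor} shows that $\int a\eta\,dx$ is
comparable to $\|(u,v)\|^2$.

\begin{lemma}\label{L2}
If $\varepsilon$ is small enough, then
$\displaystyle\frac d{dt}\int a\eta\,dx+cD\le C\omega^{4/3}$.
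\end{lemma}

\begin{proof}
By Lemma~\ref{identity},
\begin{equation}\label{weighted}
\begin{aligned}
\frac d{dt}\int a\eta\,dx={}&\int(a_t\eta-a_x\Phi)\,dx\\
&-\int a\Big[nL_x^2+\rho wv+\dot\X\rho_2\Big(w-\frac v\sigma\Big)\Big]dx
-\int awF\,dx .
\end{aligned}
\end{equation}
We treat the three integrals in turn.

\emph{Step 1.} From $nL=u+\Pi$, $nL_x=u_x+\rho w$ and \eqref{taylor},
\[
\eta=\frac{u^2}{2n_+}+\frac{v^2}2+O(\varepsilon u^2),\qquad
\Phi=\frac{q_+u^2}{2n_+}+uv+O(\varepsilon u^2+|uu_x|).
\]
By \eqref{mu}, $(1+q_+/\mu_k)/n_+=\mu_k^{-2}$. Thus, for both $k=1$ and $k=2$,
\[
\eta+\frac\Phi{\mu_k}=\frac{z_k^2}2+O(\varepsilon u^2+|uu_x|).
\]
By \eqref{comp} and \eqref{small}, $\tq_t=-(1+O(\varepsilon))\rho$, while $\tq_x$
is given by \eqref{profile}. Using the last bound in \eqref{small}, we obtain
\begin{equation}\label{step1}
\begin{aligned}
n_+(a_t\eta-a_x\Phi)
&=-4\gamma\sum_{k=1}^2\rho_k\Big(\eta+\frac\Phi{\mu_k}\Big)
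+O\big(\varepsilon\rho(\eta+|\Phi|)\big)\\
&=-2\gamma\sum_{k=1}^2\rho_kz_k^2+O(\varepsilon\cD).
\end{aligned}
\end{equation}

\emph{Step 2.} We have $nL_x^2=(u_x+\rho w)^2/n$, $\dot\X=2u_c/\gamma$ and
$n_+/\sigma=-\mu_1+O(\varepsilon)$. So \eqref{taylor} and \eqref{small} give
\begin{equation}\label{step2}
n_+a\Big[nL_x^2+\rho wv+\dot\X\rho_2\Big(w-\frac v\sigma\Big)\Big]
=u_x^2+\rho uv+\frac{2u_c}\gamma\rho_2(u+\mu_1v)+O(\varepsilon\cD).
\end{equation}

\emph{Step 3.} By Lemma~\ref{source} and Young's inequality,
\begin{equation}\label{step3}
\Big|\int awF\,dx\Big|\le C\|u\|^{1/2}\|u_x\|^{1/2}\omega
\le C\|u\|^2\|u_x\|^2+C\omega^{4/3}\le C\varepsilon D+C\omega^{4/3}.
\end{equation}
Inserting \eqref{step1}--\eqref{step3} into \eqref{weighted}, we arrive at
\[
n_+\frac d{dt}\int a\eta\,dx+\int\big(u_x^2+\rho_1P_1+\rho_2P_2\big)dx
\le C\varepsilon D+C\omega^{4/3}.
\]
Lemma~\ref{leading} finishes the proof when $\varepsilon$ is small.
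\end{proof}

\subsection{$H^1$ estimate}\label{S33}
\begin{lemma}\label{H1}
We have
\begin{align}
\frac d{dt}\int\Big(\frac{v_x^2}2-uv_x\Big)dx+\frac{n_+}4\|v_x\|^2
&\le C(D+\omega^2),\label{vx}\\
\frac d{dt}\|u_x\|^2+\|u_{xx}\|^2&\le C(\|v_x\|^2+D+\omega^2).\label{ux}
\end{align}
\end{lemma}

\begin{proof}
Write \eqref{pert} as
\begin{equation}\label{fg}
u_t-u_{xx}=nv_x+f,\qquad v_t=u_x+g,
\end{equation}
with $f:=qu_x-\rho v+\tq_xu-\dot\X\rho_2-F$ and $g:=\dot\X\rho_2/\sigma$. Since
$|\tq_x|\le C\rho\le C$ and $|\partial_x\rho_2|\le C\rho_2$, we deduce from
\eqref{uc} and Lemma~\ref{source} that
\begin{equation}\label{fgbound}
\|f\|^2+\|g\|_{H^1}^2\le C(D+\omega^2).
\end{equation}
By \eqref{fg}, $(v_x-u)_t=-nv_x-f+g_x$. Therefore
\begin{align*}
\frac d{dt}\int\Big(\frac{v_x^2}2-uv_x\Big)dx
&=\int\big[v_x(v_x-u)_t+u_xv_t\big]dx\\
&=\int\big[-nv_x^2+v_x(g_x-f)+u_x(u_x+g)\big]dx .
\end{align*}
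As $n\ge n_+/2$, Young's inequality and \eqref{fgbound} give \eqref{vx}.
Multiplying the first equation of \eqref{fg} by $-2u_{xx}$ gives
$\frac d{dt}\|u_x\|^2+\|u_{xx}\|^2\le\|nv_x+f\|^2$, which implies \eqref{ux}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Fix $\varepsilon$ so small that the preceding lemmas hold, and let
$E_0:=\|(u,v)(0)\|_{H^1}^2+\delta^{1/3}$. Lemma~\ref{L2} and \eqref{omega} give
$\|(u,v)(t)\|^2+\int_0^tD\,d\tau\le CE_0$. Integrating \eqref{vx} and using
$v_x^2/2-uv_x\ge v_x^2/4-u^2$, we then get
$\|v_x(t)\|^2+\int_0^t\|v_x\|^2d\tau\le CE_0$. Finally, \eqref{ux} gives
$\|u_x(t)\|^2+\int_0^t\|u_{xx}\|^2d\tau\le CE_0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
\emph{Step 1. Global existence.} By \eqref{moll}, \eqref{ode} and
\eqref{logistic}, at $t=0$ we have
\[
\sum_\pm\|(\tn-n_\pm,\tq-q_\pm)\|_{L^2(\R_\pm)}+\|(\tn_x,\tq_x)\|\le C\sqrt\delta .
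\]
Together with \eqref{data}, this gives
$\|(u,v)(0)\|_{H^1}\le C(\delta_1+\sqrt{\delta_0})$. Choose
$\delta_0\le\varepsilon^2$ and $\delta_1$, depending only on $(n_+,q_+)$, so that
the right-hand side of \eqref{est} is at most $\varepsilon^2/4$.

Let $[0,T_*)$ be the maximal interval of existence given by
Proposition~\ref{local}; the shift is defined on the same interval. The norm
$\|(u,v)(t)\|_{H^1}$ is continuous and is at most $\varepsilon/2$ at $t=0$. By
Proposition~\ref{apriori}, it is at most $\varepsilon/2$ as long as it has not
exceeded $\varepsilon$. Hence it is at most $\varepsilon/2$ on $[0,T_*)$. Since
$|\X(t)|\le\sigma t/2$, the pair $(\tn-\underline n,\tq-\underline q)$ is bounded
in $H^1$ on bounded time intervals, and so is $(n-\underline n,q-\underline q)$.
Proposition~\ref{local} now forces $T_*=\infty$, and \eqref{est} holds with
$T=\infty$.

\emph{Step 2. The solution space.} We have
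\[
W=(u,v)+(n^R,q^R)-(n^r,q^r)(x/t),\qquad n_{xx}-n^S_{xx}=u_{xx}+n^R_{xx}.
\]
So \eqref{space} follows from $(u,v)\in C([0,\infty);H^1)$,
Lemma~\ref{rare}(3)--(4), \eqref{omega} and \eqref{est}.

\emph{Step 3. Large-time behavior.} Let $y:=\|u_x\|^2+\|v_x\|^2$. From
\eqref{ux}, $v_{xt}=u_{xx}+g_x$ and \eqref{fgbound},
\[
y'\le h:=C\big(\|v_x\|^2+\|u_{xx}\|^2+D+\omega^2\big).
\]
Both $y$ and $h$ belong to $L^1(0,\infty)$ by \eqref{est} and \eqref{omega}. Hence
$y(t)\le\int_{t-1}^t(y+h)\,d\tau\to0$, and
\[
\|(u,v)(t)\|_{L^\infty}^2\le C\|(u,v)(t)\|\,y(t)^{1/2}\longrightarrow0 .
\]
By Lemma~\ref{rare}(2), $\sup_x|W(x,t)|\to0$. By \eqref{uc}, $\dot\X(t)\to0$, and
therefore $\X(t)/t\to0$. This proves \eqref{limit}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{CKKV} K. Choi, M.-J. Kang, Y.-S. Kwon and A. Vasseur, Contraction for
large perturbations of traveling waves in a hyperbolic-parabolic system arising
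from a chemotaxis model, \emph{Math. Models Methods Appl. Sci.} 30 (2020),
387--437.

\bibitem{CV} K. Choi and A. Vasseur, Short-time stability of scalar viscous shocks
in the inviscid limit by the relative entropy method, \emph{SIAM J. Math. Anal.}
47 (2015).

\bibitem{Da} C. M. Dafermos, The second law of thermodynamics and stability,
\emph{Arch. Rational Mech. Anal.} 70 (1979), 167--179.

\bibitem{Di} R. J. DiPerna, Uniqueness of solutions to hyperbolic conservation
laws, \emph{Indiana Univ. Math. J.} 28 (1979).

\bibitem{Go} J. Goodman, Nonlinear asymptotic stability of viscous shock profiles
for conservation laws, \emph{Arch. Rational Mech. Anal.} 95 (1986).

\bibitem{Ka} Ya. I. Kanel', On a model system of equations of one-dimensional gas
motion, \emph{Differ. Uravn.} 4 (1968).

\bibitem{KV17} M.-J. Kang and A. Vasseur, $L^2$-contraction for shock waves of
scalar viscous conservation laws, \emph{Ann. Inst. H. Poincar\'e Anal. Non
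Lin\'eaire} 34 (2017); arXiv:1406.6936.

\bibitem{KV21} M.-J. Kang and A. Vasseur, Contraction property for large
perturbations of shocks of the barotropic Navier--Stokes system, \emph{J. Eur.
Math. Soc.} 23 (2021).

\bibitem{KVW} M.-J. Kang, A. Vasseur and Y. Wang, Time-asymptotic stability of
composite waves of viscous shock and rarefaction for barotropic Navier--Stokes
equations, \emph{Adv. Math.} 419 (2023); arXiv:2104.06590.

\bibitem{KMV} Y.-S. Kwon, J. Meng and A. Vasseur, $a$-contraction applied to the
time-asymptotic stability of weak shocks for a general 1-D viscous system,
arXiv:2611.01258.

\bibitem{Le} N. Leger, $L^2$ stability estimates for shock solutions of scalar
conservation laws using the relative entropy method, \emph{Arch. Ration. Mech.
Anal.} 199 (2011).

\bibitem{LS} H. A. Levine and B. D. Sleeman, A system of reaction diffusion
equations arising in the theory of reinforced random walks, \emph{SIAM J. Appl.
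Math.} 57 (1997).

\bibitem{LSN} H. A. Levine, B. D. Sleeman and M. Nilsen-Hamilton, A mathematical
model for the roles of pericytes and macrophages in the initiation of
angiogenesis. I, \emph{Math. Biosci.} 168 (2000).

\bibitem{LW} T. Li and Z.-A. Wang, Nonlinear stability of traveling waves to a
hyperbolic-parabolic system modeling chemotaxis, \emph{SIAM J. Appl. Math.} 70
(2009).

\bibitem{LLrare} S. Liu and J. Li, Asymptotic stability of strong rarefaction
waves to a parabolic-hyperbolic system arising from chemotaxis, arXiv:2606.01559.

\bibitem{LL} S. Liu and J. Li, Nonlinear stability of composite waves of traveling
wave and rarefaction wave for a parabolic-hyperbolic system arising from
chemotaxis, arXiv preprint, September 2026.

\bibitem{MN} A. Matsumura and K. Nishihara, Asymptotics toward the rarefaction
waves of the solutions of a one-dimensional model system for compressible viscous
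gas, \emph{Japan J. Appl. Math.} 3 (1986).

\bibitem{Me} J. Meng, Time-asymptotic stability of composite weak planar waves for
a general $n\times n$ multi-D viscous system, arXiv:2501.14188.

\bibitem{WH} Z.-A. Wang and T. Hillen, Shock formation in a chemotaxis model,
\emph{Math. Methods Appl. Sci.} 31 (2008).
\end{thebibliography}
\end{document}
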